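\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Attainable transport in ballistic atom pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which transport curves a one-dimensional quantum pump can produce. For any bounded, localized potential of frequency $\omega$, the left-right difference of transmission probabilities sums to zero on every ladder of energies $\epsilon+n\hbar\omega$. Our main result is that this is the only restriction. Every integrable curve that lies between $-1$ and $1$ and obeys the sum rule can be approximated in the mean by a row of arbitrarily low repulsive barriers, each static or oscillating sinusoidally. The pump may be chosen symmetric. It follows that nearly perfect diodes exist over any finite energy band, and that a pump of any frequency can move nearly the whole one-way flux of a Fermi sea. We also remove the symmetry assumption from the classical no-pumping theorem, and we show that the classical elevator diode can transmit nearly all particles instead of one half.
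\end{abstract}

\maketitle

\section{Introduction}

In a ballistic atom pump, independent particles travel between two reservoirs through a channel that contains a time-periodic potential. Such systems are cold-atom counterparts of electronic quantum pumps \cite{MB,AEGS}. Their particle transport is described by one function $C(E)$, the difference between the probabilities of transmission from the left and from the right at incident energy $E$.

Ivory \emph{et al.} \cite{Ivory} studied pumps made of two barriers. They proved that a classical pump with the symmetry $V(-x,-t)=V(x,t)$ gives no net transport when phase space is filled uniformly. Their computations showed that in finite energy bands $C(E)$ can have either sign and follows no evident pattern. They also described an ``elevator'' diode that transmits half of the incident particles, and asked whether this is the maximum.

Sensitive dependence of $C(E)$ on energy is also found in other driven scatterers \cite{Castaneda}, and Ref.~\cite{Byrd} extends the classical study to energy and heat. Wagner and Sols \cite{WS} showed that asymmetric inelastic transmission can pump particles far below the Fermi surface. The closest recent result is that of Zhang \emph{et al.} \cite{Zhang1,Zhang2}. For a long periodic lattice, they relate the integral of $C(E)$ over an isolated Floquet band to the winding number of that band. These works analyze given families of potentials. To our knowledge, the set of all attainable curves has not been determined.

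We address three questions. Does the no-pumping theorem need symmetry? What is its quantum form? Does anything else restrict $C(E)$?

We find that symmetry is not needed, and that in quantum theory the cancellation occurs separately on each Floquet ladder,
\begin{equation}
\sum_{n\ge0}C(\epsilon+n\omega)=0 .\label{ladder}
\end{equation}
For a scattering matrix truncated to finitely many channels, Eq.~\eqref{ladder} is an elementary consequence of unitarity. For the full problem one must prove that the sum converges and that an index, of the kind studied in Ref.~\cite{ASS}, vanishes. Our main result is the converse, Theorem~\ref{converse}: up to an arbitrarily small error, Eq.~\eqref{ladder} and $|C|\le1$ are the only conditions.

The construction uses several known ideas. Traveling modulations convert waves in one direction only \cite{YuFan}, and chirped gratings give Landau-Zener conversion over a broad band \cite{Suchowski}. Networks of two-channel mixers generate unitary matrices \cite{Reck}. The diagonals obtainable by such mixing are given by the Schur-Horn theorem \cite{Horn,ChanLi}, which has been applied to wave transmission when the unitary control is assumed to be available \cite{Guo}. What we add is a proof that one scalar potential supplies the required control at all quasienergies at once, with all open and closed channels included.

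We first specify the model and settle the elevator question. Then we prove the sum rules, analyze weak chirped barriers, and assemble these into pumps with prescribed transport.

\section{Model}\label{model}

We set $\hbar=m=1$, so that
\begin{equation}
H=p^2/2+V(x,t).
\end{equation}
A \emph{pump} is a real bounded potential with period $T=2\pi/\omega$ that vanishes for $|x|\ge b$, for some $b$. It is \emph{symmetric} if $V(-x,-t)=V(x,t)$.

Let $R_L(E)$ and $R_R(E)$ be the total reflection probabilities for particles incident from the left and from the right. Classically, they are averages over the arrival time. The fractional transport of Ref.~\cite{Ivory} is
\begin{equation}
C(E)=R_R(E)-R_L(E).
\end{equation}
If both reservoirs have mean occupation $f(E)$, the particle current is \cite{MB}
\begin{equation}
I=\frac1{2\pi}\int_0^\infty f(E)\,C(E)\,dE.\label{current}
\end{equation}

For the quantum description, fix a quasienergy $0<\epsilon<\omega$. Put $E_n=\epsilon+n\omega$, $k(E)=\sqrt{2E}$, and $k_n=k(E_n)$. Channels with $n\ge0$ are open. Those with $n<0$ are closed and have $k_n=i|k_n|$. With $V=\sum_jV_j(x)e^{-ij\omega t}$, a solution $\sum_n\psi_n(x)e^{-iE_nt}$ obeys
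\begin{equation}
\psi_n''+k_n^2\psi_n=2\sum_mV_{n-m}\psi_m.\label{channels}
\end{equation}
We label waves by $\mu=(\sigma,n)$, where $\sigma=\pm$, and write $p_\mu=\sigma k_n$.

We use the standard stationary theory \cite{Yajima} on the space $\bigoplus_nL^2(-b,b)$. Let $G$ act on component $n$ with kernel $e^{ik_n|x-y|}/(ik_n)$. Let $\Gamma$ map the open channel $\mu$ to the function $k_n^{-1/2}e^{ip_\mu x}$ in component $n$. Their blocks satisfy
\begin{equation}
\|G_n\|_2\le 2b/|k_n|,\qquad \|\Gamma_n\|^2\le4b/k_n,\label{blocks}
\end{equation}
where $\|\cdot\|_p$ is the Schatten norm, so that $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Both operators are therefore compact, and
\begin{equation}
G-G^\dagger=-i\Gamma\Gamma^\dagger.\label{optical}
\end{equation}
The scattering states $\psi^\mu$ are the columns of $\Psi$, where
\begin{equation}
\Psi=(1-GV)^{-1}\Gamma,\qquad S=1-i\Gamma^\dagger V\Psi.\label{LS}
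\end{equation}
The operator $G$ is analytic in the strip $0<{\rm Re}\,\epsilon<\omega$, and $\|G\|\le1/{\rm Im}\,\epsilon$ in its upper half. By the analytic Fredholm theorem, the inverse in Eq.~\eqref{LS} exists except at isolated values of $\epsilon$, which we omit. Equation~\eqref{optical} gives $S^\dagger S=1$. Since $S-1$ is compact, $S$ is unitary.

The reflection blocks are $r_L=S_{-+}$ and $r_R=S_{+-}$, and
\begin{equation}
R_{L,R}(E_n)=(r_{L,R}^\dagger\, r_{L,R})_{nn}.
\end{equation}

\section{Particle Diodes}\label{elevator}

The classical elevator of Ref.~\cite{Ivory} has a barrier of height $Q(t)$ on $-b<x<0$ and a static barrier of height $\hat U$ on $0<x<b$. Particles with kinetic energy $K<\hat U$ are always reflected if they come from the right. One that comes from the left and reaches $x=-b$ at time $t$ enters if $Q(t)<K$. It then reaches $x=0$ at
\begin{equation}
t_0=t+b/\sqrt{2[K-Q(t)]},
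\end{equation}
and it is transmitted if $K-Q(t)+Q(t_0)>\hat U$.

One half is not the maximum. We can bunch the particles as in a klystron \cite{Varian}. Given $0<\delta<1$, choose an integer $M\ge b/(T\sqrt{2K})$ and put $t_*=(M+1-\delta/2)T$. Define $Q$ over one period by
\begin{equation}
Q(t)=\begin{cases}K-\dfrac{b^2}{2(t_*-t)^2},&0\le t<(1-\delta)T,\\[2mm]
\hat U,&(1-\delta)T\le t<T.\end{cases}
\end{equation}
Then $0\le Q\le\hat U$. Every particle arriving in the first interval enters and has $t_0=t_*$. Since $Q(t_*)=\hat U$, all of them are transmitted, and $C(K)=1-\delta$.

This elevator is tuned to one energy. To find what is possible over a range of energies we need a general theorem.

\section{Arbitrary Pumps: A General Theorem}\label{general}

\subsection{Classical theory}

A uniform phase-space density gives an incident flux independent of $E$. The no-pumping theorem of Ref.~\cite{Ivory} therefore corresponds to
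\begin{equation}
\int_0^\infty C(E)\,dE=0.\label{nopump}
\end{equation}
We show that this holds for every twice continuously differentiable pump, symmetric or not. Related phase-space arguments are used for adiabatic pumps \cite{AEGS} and Hamiltonian ratchets \cite{Schanz}.

Let $F=\max|\partial_xV|$. While $p\neq0$ we have $|d(p^2)/dx|\le2F$. Hence a particle with $p^2>4Fb$ anywhere in the pump crosses it without turning.

Describe a crossing of $x=\pm b$ by the point $(t\bmod T,E)$ on a half cylinder. The flow preserves the flux measure $dE\,dt$. Particles that enter and never leave have measure zero. Otherwise they would sweep out an infinite volume of $(x,p,t\bmod T)$ inside the bounded region $|x|\le b$, $p^2\le4Fb$. The same holds backward in time, so scattering is a measure-preserving bijection up to null sets.

Take $E_1>2Fb$. On the region $E\ge E_1$ of the left incoming cylinder, the scattering map is an embedding that changes $E$ by a bounded amount. It maps the circle $E=E_1$ to a closed curve $\gamma$ around the right outgoing cylinder, and it maps $E>E_1$ onto the region above $\gamma$. Invariance of $\oint(p\,dx-H\,dt)$ shows that the area below $\gamma$ is $\oint_\gamma E\,dt=E_1T$.

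That area is filled by the particles transmitted from the left with $E<E_1$ and by the particles reflected from the right. Thus
\begin{equation}
E_1=\int_0^{E_1}(1-R_L)\,dE+\int_0^{E_1}R_R\,dE .
\end{equation}
Nothing is reflected above $E_1$, so Eq.~\eqref{nopump} follows.

\subsection{Quantum theory}

The quantum statement is stronger, because it holds at each quasienergy.

\begin{theorem}\label{sumrule}
For every pump and all $\epsilon$ outside a discrete set,
\begin{equation}
\sum_{n\ge0}R_L(\epsilon+n\omega)=\sum_{n\ge0}R_R(\epsilon+n\omega).\label{sum}
\end{equation}
The sums are bounded by a constant that depends only on $\omega$, $b$, and an upper bound for $|V|$. In particular, Eqs.~\eqref{ladder} and \eqref{nopump} hold and converge absolutely.
\end{theorem}

Unitarity gives
\begin{equation}
r_L^\dagger r_L=1-S_{++}^\dagger S_{++},\quad r_Rr_R^\dagger=1-S_{++}S_{++}^\dagger .
\end{equation}
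Because $S_{++}-1$ is compact, the kernels of $S_{++}$ and $S_{++}^\dagger$ have the same finite dimension. The polar decomposition of $S_{++}$ can then be written with a unitary factor. Hence $r_L^\dagger r_L$ and $r_Rr_R^\dagger$ are unitarily equivalent, and their traces give Eq.~\eqref{sum}.

It remains to bound $\|r_L\|_2$ uniformly in $\epsilon$, including near the channel thresholds. We split $G=G'+G''$ so that
\begin{equation}
\|G'\|\sup|V|\le\tfrac12,\quad\|G'\|_4\le c,\quad{\rm rank}\,G''\le M,
\end{equation}
with $c$ and $M$ independent of $\epsilon$. By Eq.~\eqref{blocks}, all but finitely many blocks can be put in $G'$. In each remaining block the kernel is the rank-one term $1/(ik_n)$ plus a function with Lipschitz constant 1 in $x$. We put in $G''$ the rank-one term and a piecewise constant approximation of that function on a fixed fine grid in $x$.

Let $\Gamma'$ be $\Gamma$ without its two $n=0$ columns. Then $\|\Gamma'\|_8$ is uniformly bounded. Up to an operator of rank at most $M+4$, the operator $i(S-1)$ equals
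\begin{equation}
\Gamma'^\dagger V\Gamma'+\Gamma'^\dagger VG'V(1-G'V)^{-1}\Gamma'.\label{born}
\end{equation}
The second term has bounded Hilbert-Schmidt norm by H\"older's inequality, since $\frac18+\frac14+\frac18=\frac12$. The reflection block of the first term has squared norm
\begin{equation}
\sum_{n,m\ge1}\frac{|\hat V_{n-m}(-k_n-k_m)|^2}{k_nk_m},\label{bornsum}
\end{equation}
where $\hat V_j(p)=\int V_je^{-ipx}dx$.

For $m\ge1$, the spacing $k_{m+1}-k_m$ is bounded and is at least a constant times $1/k_m$. So the sum of $1/k_m$ over any unit interval of $k_m$ is bounded. Fix $j=n-m$, and group the terms by the unit interval containing $k_n+k_m$. In each group $k_m$ varies by at most 1, so the weights $1/(k_nk_m)$ have bounded sum. On a unit interval,
\[
\max|\hat V_j|^2\le2\int(|\hat V_j|^2+|\hat V_j'|^2)\,dp .
\]
By Plancherel's theorem, expression \eqref{bornsum} is at most a constant times $(1+b^2)\sum_j\int|V_j|^2dx$, which is finite.

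Thus $r_L$ differs from an operator of bounded Hilbert-Schmidt norm by one of bounded rank. Since $\|r_L\|\le1$, the difference also has bounded operator norm, and hence bounded Hilbert-Schmidt norm. This proves Theorem~\ref{sumrule}.

\section{Chirped Barriers}\label{chirp}

We now construct the elements needed for the converse. Each acts on one pair of waves, with a transition probability that we can choose as a function of $\epsilon$.

\subsection{Converters and mirrors}

Let $\lambda>0$ be small. A \emph{section} is an interval of length $\omega/\lambda^2$, on which $s=\pm\lambda^2(x-x_i)$ runs over $(0,\omega)$ and
\begin{equation}
V=2\lambda g(s)\{1+\cos[\theta(x)-j\omega t]\},\quad \frac{d\theta}{dx}=q(s).\label{section}
\end{equation}
The envelope $g\ge0$ is smooth and vanishes near both ends. There are two types.

A \emph{converter} for the pair $(\sigma,n)$, $(\sigma,n+1)$ has $j=1$ and
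\begin{equation}
q(s)=\sigma\,[k(s+n\omega+\omega)-k(s+n\omega)].
\end{equation}
A \emph{mirror} for the pair $(+,n)$, $(-,n)$ has $j=0$ and
\begin{equation}
q(s)=2k(s+n\omega).
\end{equation}
In both cases $n\ge0$ and $q$ is strictly monotone.

A \emph{layout} is a fixed finite list of nonoverlapping sections, with $V=0$ between them. The gaps and the additive constants in $\theta$ may depend on $\lambda$ in any way. Our estimates are independent of them. We measure incoming and outgoing amplitudes at the ends $x_0<x_1$ of the layout, which changes $S$ only by diagonal phases.

Define amplitudes $a_\mu$ by
\[
\psi_n=k_n^{-1/2}(a_{+n}+a_{-n}),\quad\psi_n'=ik_n^{1/2}(a_{+n}-a_{-n}).
\]
Equation~\eqref{channels} becomes
\begin{equation}
a'=i(\mathcal K+\lambda B)a,\quad \lambda B_{\mu\nu}=-\frac{\sigma V_{n-m}}{k_n^{1/2}k_m^{1/2}},\label{first}
\end{equation}
where $\mathcal K={\rm diag}(p_\mu)$, $\mu=(\sigma,n)$, and $\nu=(\sigma',m)$. The matrix $B$ is a sum of terms $B^\ell_{\mu\nu}(s)e^{i\ell\theta}$ with $|\ell|\le1$ and $|n-m|\le1$. In a converter $\ell=n-m$, and in a mirror $n=m$. The \emph{detuning} of the term $(\mu,\nu,\ell)$ is
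\begin{equation}
\Delta_{\mu\nu\ell}(s)=p_\nu+\ell q(s)-p_\mu .
\end{equation}

Let $\mu$ be open. Apart from the terms $(\mu,\mu,0)$, the detuning vanishes only for the two terms that couple the section's own pair, and only at $s=\epsilon$. To see this, note first that a closed $\nu$ gives a nonreal detuning, and that terms with $\ell=0$ and $\nu\ne\mu$ have detuning $\pm2k_n$. In a converter, $|q|<\sqrt{2\omega}<k_m+k_{m+1}$, so waves of opposite direction are not resonant. For waves of the same direction, the claim follows because $k(E+\omega)-k(E)$ is positive and strictly decreasing. In a mirror, the terms $(\mu,\mu,\pm1)$ have detuning $\pm q$, and the claim follows because $k(E)$ is strictly increasing.

\subsection{Reduced equations}

We remove nonresonant terms by a change of variables. Let $P$ project onto a set of open waves. Split $PB=\hat B+\tilde B$, where $\hat B=P\hat BP$ and the terms of $\tilde B$ have nonzero detunings. Form $Y$ by dividing each term of $\tilde B$ by its detuning. Then
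\[
Y'=i[\mathcal K,Y]+i\tilde B+\lambda^2\dot Y,
\]
where the dot is the derivative with respect to $\lambda^2x$ at fixed $\theta$. The vector $u=Pa-\lambda Ya$ obeys exactly
\begin{align}
u'&=i(\mathcal K+\lambda\hat B)u+(i\lambda^2W-\lambda^3\dot Y)a,\label{normal}\\
W&=\hat BY-YB.\nonumber
\end{align}
Each component involves only finite sums. Outside the sections, $u=Pa$.

For the present, let $P$ project onto $0\le n<N$, where $N$ exceeds every channel index in the layout. Keep in $\hat B$ the terms $(\mu,\mu,0)$ and the two resonant terms. Let $D$ be the diagonal matrix formed by the terms $(\mu,\mu,0)$ of $W$. The product $\hat BY$ has no such terms, so
\begin{equation}
D_\mu=-\sum_{\nu,\ell}\frac{B^\ell_{\mu\nu}B^{-\ell}_{\nu\mu}}{\Delta_{\mu\nu\ell}},
\end{equation}
summed over the terms of $\tilde B$. Each numerator is a real number times $\sigma'/k_m$. Open channels thus contribute real numbers. For a closed channel both signs $\sigma'$ occur, and with $v=\ell q-p_\mu$,
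\[
\sum_{\sigma'}\frac{\sigma'}{k_m(\sigma'k_m+v)}=\frac2{k_m^2-v^2}
\]
is also real. Hence $D$ is real.

The \emph{reduced equations} are
\begin{equation}
z'=iAz,\qquad A=\mathcal K+\lambda\hat B+\lambda^2D,\label{reduced}
\end{equation}
on the $2N$ retained waves. With $J={\rm diag}(\sigma)$, the matrix $JA$ is Hermitian. These equations therefore conserve flux and define a unitary scattering matrix. We denote its reflection blocks, extended by zeros, by $r^0_{L,R}$. They do not depend on $N$.

In each section $A$ is real and diagonal except for one $2\times2$ block. We next solve that block.

\begin{lemma}\label{LZ}
Fix $\epsilon$. The transfer matrix of Eq.~\eqref{reduced} between any two points is bounded uniformly for small $\lambda$. As $\lambda\to0$, the conversion probability of a converter, or the reflection probability of a mirror, tends to
\begin{equation}
w(\epsilon)=1-\exp\left[-2\pi g(\epsilon)^2/|q(\epsilon)|\right].\label{prob}
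\end{equation}
\end{lemma}

This is the Landau-Zener limit \cite{Zener,Hagedorn}. We include the argument because we need the uniform bound and both signs of the coupling.

Work on a compact subinterval of $(0,\omega)$ whose interior contains $\epsilon$ and the support of $g$. After the diagonal phases are removed, the block reads
\begin{equation}
\lambda\frac{dz}{ds}=Lz,\quad L=i\gamma\begin{pmatrix}0&\zeta e^{-i\Phi}\\e^{i\Phi}&0\end{pmatrix}.
\end{equation}
For a converter, $\zeta=1$ and $\gamma^2=g^2/(k_nk_{n+1})$. For a mirror, $\zeta=-1$ and $\gamma^2=g^2/k_n^2$. In both cases,
\[
\lambda^2\,d\Phi/ds=\pm[q(s)-q(\epsilon)]+O(\lambda)
\]
in the $C^1$ norm. This function has a single zero $s_\lambda=\epsilon+O(\lambda)$.

Put $y=(s-s_\lambda)/\lambda$ and $\Omega=d\Phi/dy$. Then $|\Omega|$ is at least a constant times $|y|$, and $d\Omega/dy$ is bounded. Also $d\gamma/dy=O(\lambda)=O(1/|y|)$. For $|y|\ge M$ with $M$ large, set
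\[
z=(1+X)\tilde z,\quad X=\frac\gamma\Omega\begin{pmatrix}0&-\zeta e^{-i\Phi}\\e^{i\Phi}&0\end{pmatrix}.
\]
Since $dX/dy=L+O(y^{-2})$, we obtain
\[
d\tilde z/dy=[\,i(\gamma^2/\Omega)\,{\rm diag}(\zeta,-\zeta)+O(y^{-2})]\,\tilde z .
\]
On either side of $|y|\le M$, the transfer matrix is therefore a diagonal unitary matrix plus $O(1/M)$. Fixing $M$ proves the uniform bound.

On $|y|\le M$, after a constant phase is removed, the equation converges to the one with constant $\gamma=\gamma(\epsilon)$ and $\Phi=\beta y^2/2$, where $|\beta|=|q'(\epsilon)|$. This is Weber's equation in the form
\[
d^2z_1/dy^2+i\beta y\,dz_1/dy+\zeta\gamma^2z_1=0 .
\]
Its transfer matrix $U$ from $-M$ to $M$ satisfies $|U_{11}|^2\to e^{-2\pi\zeta\gamma^2/|\beta|}$ as $M\to\infty$. This is the result of Zener \cite{Zener} for $\zeta=1$ and of Rosenbluth \cite{Rosenbluth} for $\zeta=-1$.

We let $\lambda\to0$ and then $M\to\infty$. A converter leaves the wave unchanged with probability $|U_{11}|^2$, and a mirror transmits it with probability $|U_{11}|^{-2}$. Finally, $dk/dE=1/k$ gives $\gamma^2/|\beta|=g^2/|q|$ at $s=\epsilon$ for both types. This proves Eq.~\eqref{prob}.

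\subsection{Size of the scattering states}

To control the omitted terms we must bound the exact solution inside a very long pump. Resonances may make it large at particular quasienergies, but its average is bounded independently of the length.

\begin{lemma}\label{size}
Suppose $|V|\le1$, and put $n_*=\sqrt{1+|n|}$. For every $x$ and every integer $n$,
\begin{equation}
\int_0^\omega\sum_\mu\left(n_*|\psi^\mu_n(x)|^2+\frac{|\partial_x\psi_n^\mu(x)|^2}{n_*}\right)d\epsilon\le c,\label{apriori}
\end{equation}
where $c$ depends only on $\omega$.
\end{lemma}

Enlarge $b$ if necessary so that $|x|<b$. Let $H_F=H-i\partial_t$ be the self-adjoint Floquet Hamiltonian. Its free part $H_F^0$ is $p^2/2-n\omega$ on component $n$. The resolvent $(\epsilon+i0-H_F)^{-1}$, restricted to $(-b,b)$, is $\mathcal G=(1-GV)^{-1}G$. Equation~\eqref{optical} gives $\mathcal G-\mathcal G^\dagger=-i\Psi\Psi^\dagger$.

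Let $\Pi$ be the spectral projection of $H_F$ on $(0,\omega)$. For $\varphi$ supported in $(-b,b)$, Stone's formula and the resolvent identity give
\begin{align*}
\frac1{2\pi}\int_0^\omega\|\Psi^\dagger\varphi\|^2d\epsilon&\le\|\Pi\varphi\|^2\\
&\le4(1+\omega^2)\|(H_F^0-i)^{-1}\varphi\|^2 .
\end{align*}
Take $\varphi$ to be a smoothed delta function at $x$ in component $n$, or its derivative. The last squared norm is then at most
\[
\frac1{2\pi}\int\frac{p^{2l}\,dp}{(p^2/2-n\omega)^2+1}=O(n_*^{2l-1}),
\]
with $l=0$ or $l=1$, respectively. Removing the smoothing by Fatou's lemma proves Eq.~\eqref{apriori}.

\subsection{Comparison with exact scattering}

\begin{lemma}\label{compare}
For any layout, as $\lambda\to0$,
\begin{equation}
\int_0^\omega\|r_{L,R}-r^0_{L,R}\|_2^2\,d\epsilon\to0 .\label{HS}
\end{equation}
\end{lemma}

We regard $a$ as a matrix whose columns are the scattering states, and treat the low and high outgoing channels separately.

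\emph{Low channels.} Fix $N$ and $\epsilon$, and choose $P$ and $\hat B$ as in Eq.~\eqref{reduced}. The matrix $W-D$ has finitely many terms. Those with $\ell=0$ have constant nonzero detuning. Each of the others has at most one zero of its detuning in a section, because $q$ is strictly monotone.

Choose a smooth function $0\le\chi(s)\le1$ that vanishes near these zeros and equals 1 outside a set of length $\eta$. Form $Z$ by dividing each term of $\chi(W-D)$ by its detuning, and put $z=u-\lambda^2Za$. The calculation that gave Eq.~\eqref{normal} now gives
\begin{align}
z'&=iAz+\mathcal Ea,\\
\mathcal E&=i\lambda^2(1-\chi)(W-D)+O_\eta(\lambda^3).\nonumber
\end{align}
The matrix $\mathcal E$ has a fixed finite number of nonzero columns and vanishes outside the sections. At both ends, $z=Pa$.

The transfer matrix $U$ of Eq.~\eqref{reduced} across the layout satisfies $U^\dagger JU=J$. Hence $U_{--}^\dagger U_{--}=1+U_{+-}^\dagger U_{+-}$ and $\|U_{--}^{-1}\|\le1$. Together with Lemma~\ref{LZ}, this bounds the Green function of the reduced scattering problem uniformly in $\lambda$.

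Let $e_\lambda(\epsilon)$ be the Hilbert-Schmidt norm of the rows $n<N$ of the difference between the exact and reduced scattering matrices. Variation of constants bounds $e_\lambda$ by a constant times $\int\|\mathcal Ea\|_2\,dx$. The sections have total length $O(\lambda^{-2})$, so the Cauchy-Schwarz inequality gives
\begin{equation}
e_\lambda^2\le(c\,\eta+c_\eta\lambda^2)\,m_\lambda,
\end{equation}
where
\[
m_\lambda(\epsilon)=\lambda^2\int_{\rm sections}\sum_{\mu,n}\left(|\psi_n^\mu|^2+|\partial_x\psi_n^\mu|^2\right)dx .
\]
Here $n$ runs over a fixed finite set, and $c$ and $c_\eta$ may depend on $\epsilon$.

Since $\eta$ is arbitrary, $e_\lambda^2/m_\lambda\to0$ for almost every $\epsilon$ along any sequence $\lambda\to0$. By Lemma~\ref{size}, $\int m_\lambda\,d\epsilon$ is bounded. Hence $e_\lambda\to0$ in measure. Unitarity gives $e_\lambda^2\le8N$, so $\int e_\lambda^2\,d\epsilon\to0$.

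\emph{High channels.} Now let $P$ project onto the waves $(-,n)$ with $n\ge N$, and take $\hat B=PBP$. This operator is Hermitian, so the homogeneous part of Eq.~\eqref{normal} has a unitary propagator.

The terms of $\tilde B$ are of two kinds. Those that reverse the direction have $|\Delta|\ge k_n$ when $N$ is large. The one that couples $(-,N)$ to $(-,N-1)$ in a converter has $|\Delta|\ge|q|/2$, because $k_N-k_{N-1}\to0$. These bounds are uniform in $\epsilon$. The entries of $B$ are $O(n^{-1/2})$. Thus the entries of $Y$ and $\dot Y$ are $O(1/n)$, apart from one that is $O(N^{-1/2})$.

It follows that $\mathcal F=i\lambda^2W-\lambda^3\dot Y$ has a bounded number of entries in each row. They have bounds, independent of $x$ and $\epsilon$, whose squares sum to $O(\lambda^4/N)$. Lemma~\ref{size} bounds $\int\sum_\mu|a_\nu^\mu|^2d\epsilon$ uniformly for the waves $\nu$ involved. Therefore
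\begin{equation}
\int_0^\omega\|\mathcal Fa\|_2^2\,d\epsilon=O(\lambda^4/N).
\end{equation}

For the columns incident from the left, $u(x_1)=0$ and $u(x_0)=Pr_L$. Integrating Eq.~\eqref{normal} and applying Minkowski's inequality over the length $O(\lambda^{-2})$, we find
\begin{equation}
\int_0^\omega\|Pr_L\|_2^2\,d\epsilon=O(1/N),
\end{equation}
uniformly in $\lambda$. The same argument applies to $r_R$. The corresponding rows of $r^0_{L,R}$ vanish. Letting $\lambda\to0$ and then $N\to\infty$ proves Lemma~\ref{compare}.

Let $R^0_{L,R}$ be the reflection probabilities of the reduced equations. We have
\[
\sum_n|R_L-R_L^0|(E_n)\le(\|r_L\|_2+\|r_L^0\|_2)\|r_L-r_L^0\|_2,
\]
and $\|r_L^0\|_2$ is bounded. So Lemma~\ref{compare} implies
\begin{equation}
\int_0^\infty|R_{L,R}-R^0_{L,R}|\,dE\to0.\label{L1}
\end{equation}

\section{Pumps with Prescribed Transport}\label{design}

Call a pair of functions $\rho_L,\rho_R:(0,\infty)\to[0,1]$ \emph{admissible} if they are integrable and satisfy Eq.~\eqref{sum} for almost every $\epsilon$. Call a curve \emph{admissible} if it is integrable, takes values in $[-1,1]$, and satisfies Eq.~\eqref{ladder} for almost every $\epsilon$. Both sets are closed in $L^1$. By Theorem~\ref{sumrule}, every pump gives an admissible pair and an admissible curve.

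\begin{theorem}\label{converse}
Fix $\omega>0$ and $\delta>0$. For every admissible pair there is a pump with
\begin{equation}
\int_0^\infty\left(|R_L-\rho_L|+|R_R-\rho_R|\right)dE<\delta .
\end{equation}
For every admissible curve $C_*$ there is a symmetric pump with $\int_0^\infty|C-C_*|\,dE<\delta$. In both cases the pump can be a finite row of rectangular barriers with heights
\begin{equation}
\hat U_i[1+\alpha_i\cos(\omega t+\phi_i)],\label{rect}
\end{equation}
where $0\le\hat U_i<\delta$ and $\alpha_i\in\{0,1\}$. It can also be chosen smooth and nonnegative instead.
\end{theorem}

Thus the admissible pairs and curves are exactly the $L^1$ closures of those produced by pumps. We prove the theorem in three steps.

\subsection{Smooth barriers}

First truncate $\rho_L$ and $\rho_R$ to the channels $n<N$. On each ladder, scale down the one with the larger sum until the sums agree. By dominated convergence, the $L^1$ error tends to zero as $N\to\infty$. Call the common sum $\Lambda(\epsilon)$.

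At the center of the layout we place one mirror for each channel $n<N$. On the left we place converters for right-moving waves, and on the right we place converters for left-moving waves. On each side, counted outward from the center, there are $N+1$ \emph{sweeps}. A sweep consists of converters for the channel pairs $(0,1),(1,2),\dots,(N-2,N-1)$, in that order.

In the reduced equations, a wave from the left is mixed by a unitary matrix $U_L$ and then meets the mirrors. No converter reflects it. If the mirrors have reflection probabilities $d={\rm diag}(d_n)$, then
\begin{equation}
r_L^{0\dagger}r_L^0=U_L^\dagger d\,U_L,\qquad r_R^{0\dagger}r_R^0=U_R^\dagger d\,U_R.\label{conj}
\end{equation}
Suppose for the moment that each section can be given any probability in $[0,1]$. We have no control over the phases, so we need a choice that works for all of them.

Let $M=\min(\lfloor\Lambda\rfloor,N-1)$. Give $d$ one entry $\Lambda-M$, a further $M$ entries equal to 1, and zeros elsewhere. We use the same $d$ for both sides. We follow $d$ outward as it is conjugated by successive converters, and write $\rho_n=\rho_L(E_n)$ for the target diagonal.

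A converter with probability 0 or 1 either preserves or exchanges two neighboring entries of a diagonal matrix, whatever its phases. By bubble sorting, the first $N$ sweeps can put the entries of $d$ in any order. We put $\Lambda-M$ first and determine the order of the zeros and ones as follows.

In the last sweep, suppose that positions $0,\dots,n-1$ already have their target values, and that position $n$ has the value $v\in[0,1]$. The later positions hold unused zeros and ones. Conservation of the trace gives
\begin{equation}
v+(\text{number of unused ones})=\sum_{i=n}^{N-1}\rho_i.\label{trace}
\end{equation}
If $\rho_n>v$, this equation shows that an unused one exists. If $\rho_n<v$, it shows that an unused zero exists, since every $\rho_i\le1$. We assign that entry, $v'$, to position $n+1$. If $\rho_n=v$, any unused entry will do.

Position $n+1$ has not yet been mixed, so the $(n,n+1)$ matrix element is zero. A converter with probability $w$ therefore changes the $n$th diagonal entry to
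\[
(1-w)v+wv',
\]
independently of all phases. We choose $w$ to make this $\rho_n$. The next entry becomes $v+v'-\rho_n$, which lies in $[0,1]$, and the induction continues. The last entry is correct by Eq.~\eqref{trace}. The same procedure on the right gives $\rho_R$. This is a version of the plane-rotation proof of the Schur-Horn theorem \cite{ChanLi}.

The resulting ideal probabilities are measurable functions of $\epsilon$, because they come from finitely many comparisons and arithmetic operations. Equation~\eqref{prob} lets us approximate each of them in measure. We cap it slightly below 1, solve for $g$, and approximate $g$ by a smooth nonnegative function of compact support.

The diagonals in Eq.~\eqref{conj} are continuous functions of the probabilities and phases, which range over a compact set. At the ideal probabilities they equal the targets for all phases. By uniform continuity and Lemma~\ref{LZ}, we can fix the envelopes so that $R^0_{L,R}$ are as close as we wish to $\rho_{L,R}$ in $L^1$ for all small $\lambda$. Equation~\eqref{L1} transfers this to the exact probabilities. The potential is smooth and satisfies $0\le V\le4\lambda\max g$.

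\subsection{Symmetric barriers}

Given $C_*$, take $\rho_R=\max(C_*,0)$ and $\rho_L=\max(-C_*,0)$, and truncate as before. In one additional channel, give both functions the value $\lceil\Lambda\rceil-\Lambda$. Their difference is unchanged, and their common sum is now an integer. Every ideal $d_n$ is then 0 or 1.

Under $(x,t)\to(-x,-t)$, a section becomes a section with the same $g$ and $q$ and the opposite orientation of $s$. In particular, a converter still acts on waves of the same direction.

Build the left half of the pump from three groups, in this order: the left converters found above, the image of the right converters, and the mirrors. Let the right half be the image of the left half, with a gap $\xi$ between them. The pump is symmetric. In the reduced equations, the added converters give incoming waves only diagonal phases and mix outgoing waves unitarily. So Eq.~\eqref{conj} still holds, with $d_n$ replaced by the reflection probability $\tilde d_n$ of two mirrors in series.

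If these mirrors have probabilities $w_1$ and $w_2$, then
\begin{equation}
1-\tilde d_n=\frac{(1-w_1)(1-w_2)}{|1-\sqrt{w_1w_2}\,e^{i(2k_n\xi+\vartheta)}|^2},
\end{equation}
where $\vartheta$ is independent of $\xi$. The average of the right-hand side over $\xi$ is $(1-w_1)(1-w_2)/(1-w_1w_2)$. As $\lambda\to0$, both probabilities tend to the same $w<1$, and the average of $\tilde d_n$ tends to $2w/(1+w)$. Because $d_n$ is 0 or 1, the limiting average of $|\tilde d_n-d_n|$ is at most $2|w-d_n|$.

We sum over $n$ and integrate over $\epsilon$. By averaging over a long range of $\xi$, we find for each small $\lambda$ a single gap for which $\sum_n\int|\tilde d_n-d_n|\,d\epsilon$ is as small as required. Lemma~\ref{compare} allows the gap to depend on $\lambda$, so the previous argument applies.

\subsection{Rectangular barriers}

Fix one of the smooth pumps above. Divide the axis into short cells placed symmetrically about the origin, and replace $V$ in each cell by its value at the midpoint. This gives barriers of the form \eqref{rect} and preserves symmetry. As the cells shrink, the potential converges uniformly.

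At each nonexceptional $\epsilon$, write
\[
i(S-1)=\Gamma^\dagger V\Gamma+\Gamma^\dagger VGV(1-GV)^{-1}\Gamma .
\]
The estimates in the proof of Theorem~\ref{sumrule} show that the reflection blocks of both terms depend continuously on $V$ in Hilbert-Schmidt norm. The uniform bound in that theorem allows dominated convergence in $\epsilon$. Hence $R_L$ and $R_R$ converge in $L^1$, and Theorem~\ref{converse} is proved.

\subsection{Consequences}

\emph{Broadband diodes.} Given $E_0$, choose $N\omega\ge E_0$. Let $\rho_R=1$ on $(0,E_0)$ and $\rho_L=1$ on $(N\omega,N\omega+E_0)$, with both zero elsewhere. This pair is admissible. So there are pumps that, with arbitrarily small mean error, transmit everything from the left and nothing from the right throughout $0<E<E_0$. Unlike the atom diodes of Ref.~\cite{RM}, they use no internal states. Every diode must run backward at some other energies, as the example of Ref.~\cite{Ivory} does, because of Eq.~\eqref{ladder}.

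\emph{Distributions that cannot be pumped.} A bounded occupation $f$ gives zero current for every pump of frequency $\omega$ if and only if
\begin{equation}
f(E+\omega)=f(E)\quad\text{for almost every }E>0 .
\end{equation}
Sufficiency follows from Eqs.~\eqref{current} and \eqref{ladder}. If the condition fails, $f(E)-f(E+\omega)$ has a fixed nonzero sign on a set $\mathcal A$ of positive measure inside one interval $(n\omega,n\omega+\omega)$. The curve equal to 1 on $\mathcal A$, $-1$ on $\mathcal A+\omega$, and zero elsewhere is admissible. Any sufficiently close approximation to it carries a nonzero current.

\emph{The largest current.} For bounded integrable $f\ge0$ and any fixed $\omega$,
\begin{equation}
\sup_V I=\frac1{2\pi}\int_0^\infty f(E)\,dE.
\end{equation}
The upper bound is $C\le1$. It is approached by taking $C_*=1$ on $(0,N\omega)$, $C_*=-1$ on $(N\omega,2N\omega)$, zero elsewhere, and $N$ large. For a Fermi sea the supremum is $E_F/(2\pi\hbar)$. It is unchanged if the pump must be symmetric and arbitrarily weak.

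\section{Conclusion}

The no-pumping theorem holds without symmetry, and in quantum theory it holds on each Floquet ladder. Together with $|C|\le1$, this sum rule determines the closure of the set of quantum transport curves. Requiring the pump to be symmetric, or to consist of low repulsive barriers with one sinusoidal frequency, does not make that set smaller.

The converse is an approximation theorem. Its pumps become long and contain many barriers as the error decreases, and we have not estimated the smallest pump that reaches a given accuracy. We have not characterized the curves available with only two barriers. Whether Eq.~\eqref{nopump} is likewise the only restriction in classical mechanics also remains open.

\end{document}
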